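\documentclass[a4paper,12pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\rd}{\mathbb{R}^{d}}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\wto}{\rightharpoonup}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[A short proof of the existence of time-frequency optimizers]{A short proof of the existence of optimizers for the concentration of the ambiguity function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nicola, Romero and Trapasso proved that the $L^p$-norm of the ambiguity function on a set of finite measure, $1\le p<\infty$, has a maximum on the unit sphere of $L^2(\rd)$, and that for $p>1$ maximizing sequences are relatively compact up to time-frequency shifts. We give a short elementary proof of both assertions. It uses the formula for the Fourier transform of a spectrogram, one weak limit, and one application of the triangle inequality. No profile decomposition, amalgam space estimate or interpolation is needed. We also show that the compactness assertion holds for $p=1$.
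\end{abstract}

\maketitle

\section{Introduction and discussion of the main results}

How much of a signal can be concentrated in a prescribed region $\Omega\subset\rdd$ of the time-frequency space? One way to pose this question, which comes from radar analysis \cite{woodward}, is to maximize the $L^p(\Omega)$-norm of the \emph{ambiguity function}
\[
A(f)(x,\omega)=\int_{\rd} f\Big(t+\frac x2\Big)\overline{f\Big(t-\frac x2\Big)}\,e^{-2\pi i t\cdot\omega}\,dt,\qquad x,\omega\in\rd,
\]
among signals $f\in L^2(\rd)$ of unit energy. The direct method does not apply as it stands. The functional need not be weakly upper semicontinuous \cite[Proposition 5.3]{NRT}, and it is unchanged by the \emph{time-frequency shifts}
\[
\pi(z)f(t)=e^{2\pi i t\cdot\omega}f(t-x),\qquad z=(x,\omega)\in\rdd,
\]
so that maximizing sequences may converge weakly to zero. Nicola, Romero and Trapasso nevertheless obtained the following result \cite[Theorem 1.1]{NRT}.

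\begin{theorem}\label{mainthm}
Let $1\le p<\infty$ and let $\Omega\subset\rdd$ be measurable, with $0<|\Omega|<\infty$. Then there is a maximizer for
\begin{equation}\label{eq:L}
L=\sup_{f\in L^2(\rd)\setminus\{0\}}\frac{\|A(f)\|_{L^p(\Omega)}}{\|f\|_{L^2}^2}.
\end{equation}
If $p>1$ and $(f_n)$ is a maximizing sequence with $\|f_n\|_{L^2}=1$, then there are points $z_n\in\rdd$ such that a subsequence of $\pi(-z_n)f_n$ converges in $L^2(\rd)$ to a maximizer.
\end{theorem}

To our knowledge, the only proof of Theorem \ref{mainthm} so far is the original one, which has three main ingredients. The first is a profile decomposition with infinitely many profiles, taken from abstract concentration compactness \cite{tintarev}. The second is a bound of Cordero and Nicola \cite{CN} for the cross-ambiguity function in Wiener amalgam and modulation spaces. The third is an asymptotic decoupling inequality in $L^p(\Omega)$, derived from an asymptotic, vector-valued form of the Riesz--Thorin theorem.

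The purpose of this note is to prove the theorem without any of them. A classical identity for the spectrogram shows that, after shifting, a subsequence of $(f_n)$ has a weak limit $f\neq0$. With $m=\|f\|_{L^2}^2$, the triangle inequality gives
\[
\liminf_{n\to\infty}\|A(f)+sA(f_n-f)\|_{L^p(\Omega)}\ \ge\ L\big(m+s(1-m)\big),\qquad 0\le s\le 1 .
\]
Comparing the \emph{values} of the two sides at $s=0$ shows that $f$ is a maximizer. Comparing their \emph{slopes} at $s=0$ shows that $m=1$, which means strong convergence. Indeed the left-hand side has slope zero, because $A(f_n-f)$ tends weakly to zero, again by the spectrogram identity. The remainder $f_n-f$ is never decomposed.

The assumption $p>1$ serves only to differentiate the $L^p$-norm at $A(f)$. A short additional argument removes it, and gives the following complement, which appears to be new.

\begin{proposition}\label{pro:endpoint}
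Let $\Omega$ be as in Theorem \ref{mainthm} and let $p=1$. Then every maximizer $f$ of \eqref{eq:L} satisfies $A(f)\ne0$ almost everywhere in $\Omega$, and the assertion of Theorem \ref{mainthm} on maximizing sequences still holds.
\end{proposition}

Several of the ideas we use are borrowed. Working with a single non-zero weak limit and a remainder is the method of Lieb \cite{lieb83} and Br\'ezis and Lieb \cite{BL}; see \cite{FVV} for a Hilbert space version and \cite{NRiT} for a recent argument of this kind concerning localization operators. That method ordinarily relies on almost everywhere convergence. This is not available a priori here: if $|z_n|\to\infty$ then $\pi(z_n)h$ tends weakly to zero, while $|A(\pi(z_n)h)|=|A(h)|$. In its place we test the differential of the norm on a weakly null sequence, a familiar device in the geometry of Banach spaces. That the triangle inequality suffices for mere existence, once the profile decomposition and the error estimates are at hand, was noted in \cite[Remark 3.5]{NRT}. Finally, the facts in Section \ref{sec:prelim} are classical, and we include their short proofs so that the whole argument is in view.

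Maximizers are known explicitly in special cases. They are Gaussians for $\Omega=\rdd$ and $p>2$ by a theorem of Lieb \cite{lieb90}, and for centered balls and $p=2$ by a recent theorem of Nicola \cite{nicola}. The profile decomposition of \cite{NRT} has since been applied to the Wigner and Born--Jordan distributions \cite{SST1,SST2}. For the Cohen class, Svela and Trapasso \cite{ST} obtain maximizers when the functional is weakly continuous, or more generally when weakly null sequences stay strictly below the supremum. Neither condition holds for \eqref{eq:L}, because of the invariance under shifts.

Section \ref{sec:prelim} fixes the notation and derives the spectrogram identity with its two consequences. Theorem \ref{mainthm} is proved in Section \ref{sec:main}, and Proposition \ref{pro:endpoint} in Section \ref{sec:endpoint}.

\section{Notation and preliminary results}\label{sec:prelim}

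\subsection{General notation}
Inner products are linear in the first variable, and $\wto$ denotes weak convergence in $L^2(\rd)$. We write $|E|$ and $\chi_E$ for the Lebesgue measure and the indicator function of a set $E$. The Fourier transform on $\rdd$ is $\widehat F(\zeta)=\int F(w)e^{-2\pi i\zeta\cdot w}\,dw$, and $J$ is the orthogonal map $J(x,\omega)=(\omega,-x)$.

\subsection{Tools from time-frequency analysis}
For $f,h\in L^2(\rd)$ and $z=(x,\omega)$ let
\[
A(f,h)(z)=e^{\pi i x\cdot\omega}\langle f,\pi(z)h\rangle ,
\]
so that $A(f)=A(f,f)$. The function $A(f,h)$ is continuous, and $|A(f,h)|\le\|f\|_{L^2}\|h\|_{L^2}$. The unitary operators $\pi(z)^*$ and $\pi(-z)$ agree up to a unimodular factor, and $\pi(z)\pi(w)=e^{2\pi i Jz\cdot w}\pi(w)\pi(z)$. Hence
\begin{equation}\label{eq:cov}
A(\pi(z)f,\pi(z)h)(w)=e^{2\pi i Jz\cdot w}A(f,h)(w),
\end{equation}
and in particular $|A(\pi(z)f)|=|A(f)|$. The only result we quote from time-frequency analysis is Moyal's identity, a direct consequence of Plancherel's theorem \cite[Theorem 3.2.1]{grochenig}: for $f_1,f_2,h_1,h_2\in L^2(\rd)$,
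\begin{equation}\label{eq:moyal}
\langle A(f_1,h_1),A(f_2,h_2)\rangle_{L^2(\rdd)}=\langle f_1,f_2\rangle\,\overline{\langle h_1,h_2\rangle}.
\end{equation}

Let $g(t)=2^{d/4}e^{-\pi|t|^2}$, for which $\|g\|_{L^2}=1$ and $A(g)(z)=e^{-\pi|z|^2/2}$. The \emph{spectrogram} of $f$ is
\[
Sf(w)=|A(f,g)(w)|^2=|\langle f,\pi(w)g\rangle|^2 .
\]
It is bounded by $\|f\|^2_{L^2}$, and $\int Sf=\|f\|_{L^2}^2$ by \eqref{eq:moyal}. By \eqref{eq:cov} and \eqref{eq:moyal},
\[
\widehat{Sf}(Jz)=\big\langle A(f,g),A(\pi(z)f,\pi(z)g)\big\rangle_{L^2(\rdd)}
=\langle f,\pi(z)f\rangle\,\overline{\langle g,\pi(z)g\rangle}.
\]
The right-hand side equals $A(f)(z)\overline{A(g)(z)}$, so we have the well-known identity (cf.\ \cite{sussman})
\begin{equation}\label{eq:spec}
\widehat{Sf}(Jz)=e^{-\pi|z|^2/2}A(f)(z).
\end{equation}

\begin{lemma}\label{lem}
{\rm (i)} For every $f\in L^2(\rd)$,
\[
\int_{\rdd}|A(f)(z)|^2e^{-\pi|z|^2}\,dz\le\|f\|_{L^2}^2\,\sup_{\rdd}Sf .
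\]
{\rm (ii)} If $h_n\wto0$, then $\int_{\rdd}\varphi\,A(h_n)\to0$ for every $\varphi\in L^1(\rdd)$.
\end{lemma}

\begin{proof}
(i) By \eqref{eq:spec} and Plancherel's theorem, the left-hand side equals $\int(Sf)^2$, which is at most $(\sup Sf)\int Sf$.

(ii) The sequence $(h_n)$ is bounded in $L^2$, so the functions $A(h_n)$ and $Sh_n$ are uniformly bounded. By density we may therefore assume that $\varphi\in C_c^\infty(\rdd)$. Put $\psi(z)=e^{\pi|z|^2/2}\varphi(z)$. By \eqref{eq:spec} and Fubini's theorem,
\[
\int_{\rdd}\varphi(z)A(h_n)(z)\,dz=\int_{\rdd}\widehat\psi(-Jw)\,Sh_n(w)\,dw .
\]
This tends to zero by dominated convergence, since $\widehat\psi\in L^1$ and $Sh_n\to0$ pointwise.
\end{proof}

Part (ii) is a form of the classical fact that $\int\varphi(z)\pi(z)\,dz$ is a compact operator when $\varphi\in L^1$; cf.\ \cite[Chapter 1]{folland}.

\section{Proof of the main result (Theorem \ref{mainthm})}\label{sec:main}

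\begin{proof}[Proof of Theorem \ref{mainthm}]
We have $L\le|\Omega|^{1/p}$, and $L>0$ because $A(g)$ has no zeros. Let $(f_n)$ be any maximizing sequence with $\|f_n\|_{L^2}=1$.

\medskip
\noindent{\bf Step 1.} \emph{A non-zero weak limit.}

Suppose that $\sup Sf_n\to0$. By Lemma \ref{lem}(i), a subsequence of $A(f_n)$ tends to zero almost everywhere. Since $|A(f_n)|\le1$ and $|\Omega|<\infty$, it also tends to zero in $L^p(\Omega)$, contradicting $L>0$. Hence there are $\delta>0$ and $z_n\in\rdd$ such that, along a subsequence,
\[
|\langle\pi(-z_n)f_n,g\rangle|^2=Sf_n(z_n)\ge\delta .
\]
Replace $f_n$ by $\pi(-z_n)f_n$, which is again normalized and maximizing. Along a further subsequence $f_n\wto f$, and $f\ne0$ because $|\langle f,g\rangle|^2\ge\delta$.

\medskip
\noindent{\bf Step 2.} \emph{The weak limit is a maximizer.}

Set
\[
m=\|f\|_{L^2}^2\in(0,1],\qquad r_n=f_n-f,\qquad u=A(f),\qquad v_n=A(r_n).
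\]
Then $r_n\wto0$, $\|r_n\|_{L^2}^2\to1-m$, $|u|\le1$ and $|v_n|\le4$. The difference
\[
A(f_n)-u-v_n=A(f,r_n)+A(r_n,f)
\]
is bounded by $4$ and tends to zero pointwise, since $r_n\wto0$. It therefore tends to zero in $L^p(\Omega)$, and so $\|u+v_n\|_{L^p(\Omega)}\to L$. For $0\le s\le1$, the triangle inequality and the definition of $L$ give
\[
\|u+sv_n\|_{L^p(\Omega)}\ge\|u+v_n\|_{L^p(\Omega)}-(1-s)L\|r_n\|_{L^2}^2 .
\]
Letting $n\to\infty$,
\begin{equation}\label{eq:key}
\liminf_{n\to\infty}\|u+sv_n\|_{L^p(\Omega)}\ge L\big(m+s(1-m)\big).
\end{equation}
For $s=0$ this reads $\|A(f)\|_{L^p(\Omega)}\ge L\|f\|_{L^2}^2$. Thus $f$ is a maximizer, and $\|u\|_{L^p(\Omega)}=Lm$.

\medskip
\noindent{\bf Step 3.} \emph{Strong convergence.}

Let $p>1$. The function $\zeta\mapsto|\zeta|^p$ is of class $C^1$ on $\C\simeq\mathbb{R}^2$, so its gradient is uniformly continuous on the disc $|\zeta|\le5$. Hence, as $s\to0^+$,
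\begin{equation}\label{eq:taylor}
|u+sv_n|^p=|u|^p+s\Re(\varphi v_n)+o(s)
\end{equation}
uniformly on $\Omega$ and in $n$, where $\varphi=p|u|^{p-2}\overline u$ (and $\varphi=0$ where $u=0$). Since $|\varphi|\le p$, we have $\chi_\Omega\varphi\in L^1$, so $\int_\Omega\varphi v_n\to0$ by Lemma \ref{lem}(ii). Integrating \eqref{eq:taylor} over $\Omega$, letting $n\to\infty$ and using \eqref{eq:key}, we obtain
\begin{equation}\label{eq:slope}
L^p\big(m+s(1-m)\big)^p\le L^pm^p+o(s).
\end{equation}
Subtracting $L^pm^p$, dividing by $s$ and letting $s\to0^+$ gives $pL^pm^{p-1}(1-m)\le0$. Therefore $m=1$, that is, $\|f_n-f\|_{L^2}\to0$.
\end{proof}

\section{Proof of Proposition \ref{pro:endpoint}}\label{sec:endpoint}

\begin{proof}[Proof of Proposition \ref{pro:endpoint}]
\noindent{\bf Step 1.} \emph{The zeros of $A(f)$.}

Let $f$ be a maximizer for $p=1$ and let $E=\{z\in\Omega: A(f)(z)=0\}$. Given $h\in L^2(\rd)$ and $s>0$, put $B=A(f,h)+A(h,f)$, so that $A(f)\pm sB=A(f\pm sh)-s^2A(h)$. Considering $E$ and $\Omega\setminus E$ separately, we see that
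\[
2|A(f)|+2s\chi_E|B|\le|A(f)+sB|+|A(f)-sB|\qquad\text{on }\Omega .
\]
We integrate over $\Omega$, and use the definition of $L$ and the parallelogram law:
\begin{align*}
2L\|f\|_{L^2}^2+2s\int_E|B|
&\le L\|f+sh\|_{L^2}^2+L\|f-sh\|_{L^2}^2+2Ls^2\|h\|_{L^2}^2\\
&=2L\|f\|_{L^2}^2+4Ls^2\|h\|_{L^2}^2 .
\end{align*}
Thus $\int_E|B|\le 2Ls\|h\|_{L^2}^2$ for all $s>0$, so $A(f,h)+A(h,f)=0$ almost everywhere in $E$. The same holds with $ih$ in place of $h$. Hence, for every $h\in L^2(\rd)$, we have $A(h,f)=0$ almost everywhere in $E$.

If $|E|>0$, choose a density point $z_0$ of $E$ and take $h=\pi(z_0)f$. Then $A(h,f)$ is continuous and $|A(h,f)(z_0)|=\|f\|_{L^2}^2>0$, a contradiction. So $|E|=0$.

\medskip
\noindent{\bf Step 2.} \emph{Strong convergence.}

Steps 1 and 2 of Section \ref{sec:main} are valid for $p=1$, and we keep their notation. We now know that $u\ne0$ almost everywhere in $\Omega$. For complex numbers $a\ne0$ and $b$,
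\[
|a+b|-|a|-\frac{\Re(\overline ab)}{|a|}\le\min\Big\{2|b|,\frac{|b|^2}{2|a|}\Big\},
\]
where the second bound follows from $2|a||a+b|\le|a|^2+|a+b|^2$. Since $|v_n|\le4$, setting $\varphi=\overline u/|u|$ we get
\[
\|u+sv_n\|_{L^1(\Omega)}\le Lm+s\Re\int_\Omega\varphi v_n+8s\int_\Omega\min\Big\{1,\frac{s}{|u|}\Big\}.
\]
The first integral tends to zero as $n\to\infty$, by Lemma \ref{lem}(ii). The second does not depend on $n$, and tends to zero as $s\to0^+$ by dominated convergence. Together with \eqref{eq:key}, this yields \eqref{eq:slope} with $p=1$. Hence $m=1$ and $f_n\to f$ in $L^2(\rd)$.
\end{proof}

\begin{remark}
The only properties of the measure $\chi_\Omega\,dz$ that were used are that it is non-zero, finite and absolutely continuous. Theorem \ref{mainthm} and Proposition \ref{pro:endpoint} therefore hold, with the same proofs, for the weighted norms $\big(\int|A(f)|^pW\,dz\big)^{1/p}$, where $W\geq 0$, $0<\int W<\infty$, and $\{W>0\}$ plays the role of $\Omega$. Such norms arise in pulse design; see \cite{jung}.
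\end{remark}

\end{document}
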